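\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\Creg}{\mathcal{C}_{\mathrm{reg}}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The CR umbilical loci of all real ellipsoids]{The CR umbilical loci of all real ellipsoids in~$\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
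We study the zero set of Cartan's tensor on a real ellipsoid in $\CC^2$. Huang and Ji showed that this set is never empty, and Foo, Merker and Ta found an ellipse in it. Son showed that it is the union of such ellipses and a variety cut out by two sextic equations, which he solved for two one-parameter families of ellipsoids. We solve these equations by radicals for all the remaining ellipsoids and determine the topology of the locus in every case. Away from three explicit curves in the parameter plane, the locus is a stable link with four or six components, and exactly five link types occur. Along an arc of one of these curves, the ellipsoid has isolated umbilical points. The key fact is that the variety, modulo its symmetries, embeds in a real elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}
A strictly pseudoconvex real hypersurface in $\CC^2$ carries a biholomorphically invariant tensor $Q$ of order six, discovered by Cartan \cite{cartan}, which vanishes identically exactly when the hypersurface is locally spherical. The zeros of $Q$ are the \emph{CR umbilical points} \cite{chernmoser}. As $Q$ has one complex component, one expects them to form curves. Compact hypersurfaces without such points exist, by Ebenfelt--Son--Zaitsev \cite{esz}, whereas the boundary of a complete circular domain always has some, by Ebenfelt--Son \cite{es}. Finding all the umbilical points of a given hypersurface is usually difficult, because the formula for $Q$ is very long.

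Real ellipsoids are the natural test case, the model being Monge's determination of the four umbilics of a triaxial ellipsoid in $\RR^3$ \cite{monge}. In $\CC^n$ with $n\geqslant 3$, a generic ellipsoid has no umbilical points, by a theorem of Webster \cite{webster}. In $\CC^2$, Huang--Ji \cite{huangji} showed that every ellipsoid has at least four. Ebenfelt--Zaitsev \cite{ez} proved that, close to the sphere, the locus contains a surface or a curve of stable umbilical points, and Foo--Merker--Ta \cite{fmt} wrote down an ellipse of umbilical points on every nonspherical ellipsoid. The most complete result known to us is due to Son \cite{son}, and it is our starting point.

After a complex linear change of the coordinates $(z,w)=(x+iy,u+iv)$, a nonspherical ellipsoid $\E$ is the zero set of
\begin{equation}\label{e:rho}
\varrho=|z|^2+|w|^2+\Re(az^2+bw^2)-1,\qquad 0\leqslant b\leqslant a<1,\quad a\neq0 .
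\end{equation}
Son proved that its umbilical locus is $\gamma_1\cup\gamma_2\cup\V$. Here $\gamma_1$ and $\gamma_2$ are the ellipses on which $a\varrho_w^2+b\varrho_z^2=0$ (they coincide if $b=0$), and $\V$ is a nonempty variety defined by two real sextic equations. He showed that $\V$ is a pair of explicit closed curves if $b=0$ or $b=a$. For $0<b<a$ he left $\V$ undetermined and raised the possibility that its equations cannot be solved by radicals.

Our aim is to determine $\V$ for all $a$ and $b$. The answer involves three functions of $a$:
\begin{equation}\label{e:walls}
b_0=\min_{0\leqslant \xi\leqslant a}\frac{2\xi^2+(a-\xi)(5\xi^2-8\xi+4)}{5\xi^2-8\xi+4+4a(2-\xi)},\qquad
b_1=\frac{2a^2}{4+a^2},\qquad b_2=\frac{a}{1+2a}.
\end{equation}
Let $a_*\approx0.356$ be the only root of $5a^4+8a^2-48a+16$ in $(0,1)$. We shall see that $0<b_0<b_2$, that $b_0=b_1$ for $a\leqslant a_*$, and that $b_0<b_1$ for $a>a_*$. We identify $\E$ with the unit sphere $S\subset\CC^2_{p,q}$ by the Gauss map \eqref{e:gauss}. Let $\Hopf\subset S$ be a union of four fibers of the Hopf fibration, let $\Hopf^*$ be its mirror image, and let
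\[
\Lk=\{(p,q)\in S: (4p^2-1)(p^2+q^2)=0\}.
\]
Thus $\Lk$ consists of two Hopf fibers and two parallel circles, each of which goes once around both fibers. The symbol $\sqcup\,O$ indicates an additional unknotted circle, lying in a ball that misses the other components.

\begin{theorem}\label{thm:1}
Let $0<b\leqslant a<1$, and let $\gamma_1\cup\gamma_2\cup\V$ be the CR umbilical locus of the ellipsoid $\E$ defined by \eqref{e:rho}.
\begin{enumerate}[(i)]
\item If $b<b_0$ or $b>b_1$, then $\V$ consists of two disjoint smooth closed curves.
\item If $b_0<b<b_1$, then $\V$ consists of four disjoint smooth closed curves.
\item If $b=b_1$ and $a>a_*$, then $\V$ consists of two disjoint smooth closed curves and the two isolated points $(0,\pm(1+b)^{-1/2})$.
\item If $b=b_1$ and $a\leqslant a_*$, then $\V$ consists of four arcs which join these two points and are otherwise disjoint.
\item If $b=b_0<b_1$, then $\V$ is a connected graph with eight edges and four vertices, each of valence four.
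\end{enumerate}
The set $\V$ is disjoint from $\gamma_1\cup\gamma_2$ unless $b=b_2$, in which case it meets each $\gamma_j$ in exactly two points.

Moreover, if $b\notin\{b_0,b_1,b_2\}$, then $Q$ vanishes transversally, and the umbilical locus is a link of the following isotopy type:
\[
\begin{array}{c|ccc}
 & b<b_0 & b_0<b<b_1 & b>b_1\\ \hline
b<b_2 & \Lk & \Hopf\sqcup O\sqcup O & \Hopf\\
b>b_2 & \text{does not occur} & \Hopf^*\sqcup O\sqcup O & \Hopf^*
\end{array}
\]
\end{theorem}

The points of $\V$ can also be written down. Put $\sigma=a^2+b^2$ and
\begin{align}
R(T)&=(1-T)^2(T-a^2)(T-b^2)+4a^2b^2,\label{e:R}\\
M(T)&=a^2b^2+\sigma\left(2-\tfrac65T\right)+(1-T)\left(1-\tfrac75T\right).\label{e:M}
\end{align}

\begin{theorem}\label{thm:2}
Let $0<b<a<1$. For a point $(T,\Omega)$ of the real curve
\[
\Cu:\quad 5\Omega^2=R(T)
\]
with $0\leqslant T<5/4$, put $\lambda=1-T$ and define successively
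\begin{gather}
m=\sqrt{M(T)-2\Omega},\qquad \Lambda=\frac{\Omega+\lambda-\lambda m}{1+\lambda},\qquad K=\Lambda+m-\lambda,\label{e:par1}\\
d=1-m-\tfrac12\Lambda,\qquad D=d\pm i\sqrt{\sigma+\tfrac45T-2K-d^2},\label{e:par2}\\
p^2=\frac{(\lambda+a^2)D-\Lambda}{a(a^2-b^2)},\qquad q^2=\frac{\Lambda-(\lambda+b^2)D}{b(a^2-b^2)}.\label{e:par3}
\end{gather}
Call $(T,\Omega)$ admissible if the radicands in \eqref{e:par1} and \eqref{e:par2} are nonnegative and $b^2\leqslant K\leqslant a^2$. Then $\V$ is exactly the set of points
\begin{equation}\label{e:inv}
(z,w)=\frac1{\sqrt\nu}\left(\frac{\bar p-ap}{1-a^2},\frac{\bar q-bq}{1-b^2}\right),\qquad
\nu=\frac{|p|^2-a\Re p^2}{1-a^2}+\frac{|q|^2-b\Re q^2}{1-b^2},
\end{equation}
obtained from the admissible points, with all choices of the sign in \eqref{e:par2} and of the square roots $p$ and $q$.
\end{theorem}

Theorem~\ref{thm:2} is proved in Section~3 and Theorem~\ref{thm:1} in Section~4. The only result from CR geometry that we use is Son's formula for $Q$, recalled in Section~2.

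Together with the case $b=0$ in \cite{son}, these theorems describe the umbilical locus of every ellipsoid. In particular, Son's sextic system is solvable by square roots in terms of the parameter $T$. The admissible set turns out to be one arc, two arcs, or an arc and a point, and the ends of the arcs are found by solving cubic equations.

Cases (ii)--(v) do not appear in the families $b=0$ and $b=a$. For example, $9x^2+y^2+6u^2+4v^2=5$ has exactly six umbilical curves: here $(a,b)=(\frac45,\frac15)$, $b_1=\frac8{29}$, and $\xi=\frac12$ in \eqref{e:walls} gives $b_0\leqslant\frac{35}{242}$. The ellipsoid $25x^2+5y^2+18u^2+12v^2=15$, for which $(a,b)=(\frac23,\frac15)$, has two isolated umbilical points. Finally, transversality makes the links in Theorem~\ref{thm:1} stable: every smooth hypersurface sufficiently $C^7$-close to such an ellipsoid has an umbilical locus of the same link type.

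\section{Preliminaries}
\subsection{The Cartan tensor of an ellipsoid}
Let $\varrho$ be as in \eqref{e:rho}. Put $L=\varrho_w\partial_z-\varrho_z\partial_w$, $N=\varrho_{\bar z}\partial_z+\varrho_{\bar w}\partial_w$ and $J=|\varrho_z|^2+|\varrho_w|^2$. Let $\varrho_{ZZ}=a\,dz^2+b\,dw^2$ be the holomorphic Hessian, and abbreviate $\varrho_{LL}=\varrho_{ZZ}(L,L)$, and likewise $\varrho_{NL}$ and $\varrho_{NN}$.

\begin{theorem}[Son {\cite[Theorem 3.9 and Corollary 3.10]{son}}]\label{thm:son}
With respect to the contact form $i\bar\partial\varrho$ and the frame $L$, the component of the Cartan tensor of $\E$ is $Q_{11}=\varrho_{LL}\,\mathcal P$, where
\[
\mathcal P=-\frac{ab\,\overline{\varrho_{LL}}}{2J^3}-\frac{2\,\overline{\varrho_{NN}}}{J^3}+\frac{|\varrho_{LL}|^2-4|\varrho_{NL}|^2}{J^4}-\frac{5\,\overline{\varrho_{LL}}\,\varrho_{NL}^2}{2J^5}.
\]
\end{theorem}

By definition, $\gamma_1\cup\gamma_2=\{\varrho_{LL}=0\}$ and $\V=\{\mathcal P=0\}$.

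\subsection{The Gauss map}
Since $\varrho_z=\bar z+az$ and $\varrho_w=\bar w+bw$, the map
\begin{equation}\label{e:gauss}
\E\longrightarrow S=\{|p|^2+|q|^2=1\},\qquad (p,q)=J^{-1/2}(\varrho_z,\varrho_w),
\end{equation}
is a real-analytic diffeomorphism, with inverse \eqref{e:inv}. From now on we work on $S$. Following \cite[Section 4.3]{son}, we express everything through the squares of $p$ and $q$. Put $k=ab$ and
\begin{gather*}
X=p^2,\qquad Y=q^2,\qquad A=bX+aY,\qquad D=aX+bY,\\
K=b^2|X|+a^2|Y|,\qquad T=\tfrac54|A|^2,\qquad \lambda=1-T.
\end{gather*}
Then $|X|+|Y|=1$ and $|A|,|D|\leqslant a$. In particular,
\begin{equation}\label{e:pos}
\lambda>-\tfrac14,\qquad \lambda+a^2\geqslant1-\tfrac14a^2>0.
\end{equation}

\begin{lemma}\label{lem:F}
We have $K\geqslant|A|^2$ and $Q_{11}=2J^{-1}A\overline F$, where
\begin{equation}\label{e:F}
F=T(2-D)-\overline D+kA-2K .
\end{equation}
Moreover, $\V=\{F=0\}$, and
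\begin{equation}\label{e:ImF}
\Im F=\Im(\lambda D+kA)=a(\lambda+b^2)\Im X+b(\lambda+a^2)\Im Y.
\end{equation}
\end{lemma}
\begin{proof}
Let $B=a\bar pq-bp\bar q$. Then $\varrho_{LL}=JA$, $\varrho_{NL}=JB$ and $\varrho_{NN}=J\overline D$. Expanding and using $|p|^2+|q|^2=1$, we get $|B|^2=K-|A|^2$ and $B^2=A\overline D-k$. Hence
\[
J^2\mathcal P=-\tfrac12k\overline A-2D+5|A|^2-4K-\tfrac52\overline A(A\overline D-k)=2\overline F.
\]
Formula \eqref{e:ImF} is immediate from \eqref{e:F}.
\end{proof}

The four involutions $\iota_{\eps\delta}(p,q)=(\eps\bar p,\delta\bar q)$, with $\eps,\delta\in\{\pm1\}$, generate a group $G\cong(\mathbb Z/2)^3$; any three of them already do so. They change $F$ into $\overline F$, so $G$ preserves $\V$. Two points lie in the same orbit exactly when their pairs $(X,Y)$ are equal or conjugate. We call a point of $S$ \emph{real} if $X$ and $Y$ are real. A real point with $pq\ne0$ has \emph{type} $(\eps,\delta)=(\operatorname{sgn}X,\operatorname{sgn}Y)$, and its stabilizer is $\{1,\iota_{\eps\delta}\}$. A nonreal point with $pq\neq0$ has trivial stabilizer.

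We shall use the following standard form of Ehresmann's theorem. If a smooth map $S\to\CC$ depends smoothly on a parameter in a connected region and always has $0$ as a regular value, then its zero set varies by an isotopy.

\section{The variety $\V$ and an elliptic curve}
Throughout this section, $0<b<a<1$. Then
\begin{equation}\label{e:XY}
(a^2-b^2)X=aD-bA,\qquad (a^2-b^2)Y=aA-bD.
\end{equation}

\subsection{A cubic identity}
For real $\mu$, put $c(\mu)=(\mu+\frac45T)(\mu+a^2)(\mu+b^2)$.

\begin{lemma}\label{lem:cubic}
At every point of $S$ and for every real $\mu$,
\begin{equation}\label{e:cubic}
|\mu D+kA|^2+\mu(\mu+K)^2=c(\mu).
\end{equation}
In particular, $|D|^2+2K=\sigma+\frac45T$.
\end{lemma}
\begin{proof}
Both sides are monic cubics in $\mu$, and they agree at $\mu=0$. The left side vanishes at $\mu=-a^2$, because $a^2D-kA=a(a^2-b^2)X$ and $a^2-K=(a^2-b^2)|X|$. It vanishes at $\mu=-b^2$, because $kA-b^2D=b(a^2-b^2)Y$ and $K-b^2=(a^2-b^2)|Y|$. This proves \eqref{e:cubic}. The last assertion compares the coefficients of $\mu^2$.
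\end{proof}

The polynomials \eqref{e:R} and \eqref{e:M} come from $c$ and $c'=\partial c/\partial\mu$ at $\mu=\lambda$:
\begin{equation}\label{e:MR}
M(T)=c'(\lambda)-2\lambda,\qquad R(T)=5\left[(1+\lambda)c(\lambda)-\lambda c'(\lambda)+\lambda^2\right].
\end{equation}
To check this, write $\Pi=\lambda^2+\sigma\lambda+k^2$, so that $5c(\lambda)=(4+\lambda)\Pi$ and $5c'(\lambda)=5\Pi+(4+\lambda)(\sigma+2\lambda)$. The first formula follows on setting $\lambda=1-T$. The right side of the second is
\[
(4+\lambda^2)\Pi-\lambda(4+\lambda)(\sigma+2\lambda)+5\lambda^2=4k^2+\lambda^2(T^2-\sigma T+k^2)=R(T).
\]

Now define smooth functions on $S$ by
\begin{equation}\label{e:defs}
\Lambda=\Re(\lambda D+kA),\qquad \Xi=K+\lambda,\qquad m=\Xi-\Lambda,\qquad \Omega=\Lambda+\lambda\Xi-\lambda .
\end{equation}
By \eqref{e:F} and \eqref{e:ImF},
\begin{equation}\label{e:ReF}
\Re F=2-2\Xi+\Lambda-2\Re D,\qquad \lambda D+kA=\Lambda+i\Im F.
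\end{equation}
We shall also use two identities that follow from the last two formulas in \eqref{e:defs}:
\begin{align}
(1+\lambda)(\Lambda^2+\lambda\Xi^2)&=(\Omega+\lambda)^2+\lambda m^2,\label{e:id1}\\
\Lambda(2-2\Xi+\Lambda)+\Xi^2+2\lambda\Xi&=m^2+2\Omega+2\lambda.\label{e:id2}
\end{align}

\begin{lemma}\label{lem:rel}
Modulo combinations of $\Re F$ and $\Im F$ with smooth coefficients,
\begin{equation}\label{e:rel}
m^2\equiv M(T)-2\Omega,\qquad 5\Omega^2\equiv R(T).
\end{equation}
\end{lemma}
\begin{proof}
Evaluate \eqref{e:cubic} and its $\mu$-derivative at $\mu=\lambda$. By \eqref{e:ReF} and \eqref{e:id2},
\[
c(\lambda)\equiv\Lambda^2+\lambda\Xi^2,\qquad c'(\lambda)\equiv2\Lambda\Re D+\Xi^2+2\lambda\Xi\equiv m^2+2\Omega+2\lambda .
\]
Then \eqref{e:id1} gives $(1+\lambda)c(\lambda)\equiv\Omega^2+\lambda c'(\lambda)-\lambda^2$. Now apply \eqref{e:MR}.
\end{proof}

\begin{lemma}\label{lem:m}
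On $\V$ we have $q\neq0$ and $m>0$. At a nonreal point of $\V$ we also have $p\neq0$ and $\Im D\ne0$.
\end{lemma}
\begin{proof}
If $Y=0$, then $\lambda+b^2=1-b^2/4>0$, so \eqref{e:ImF} forces $X=\pm1$. But then $4F=2b^2\mp a(4+b^2)\neq0$. Hence $q\ne0$ on $\V$. If $X=0$, then $Y$ is real by \eqref{e:pos} and \eqref{e:ImF}. If $D$ is real, then so is $A$ by \eqref{e:ImF}, and so are $X$ and $Y$ by \eqref{e:XY}. This proves the second assertion.

Next,
\[
m=(\lambda+b^2)(|X|-a\Re X)+(\lambda+a^2)(|Y|-b\Re Y),
\]
which is positive if $\lambda+b^2\geqslant0$. If $\lambda+b^2<0$, then $|\lambda|<\frac14$ and $b<\frac12$ by \eqref{e:pos}, so $|\Lambda|<\frac34$. On the other hand, $\Xi\geqslant|A|^2+\lambda=1-\frac14|A|^2>\frac34$. So $m>0$ in this case too.
\end{proof}

\subsection{Solution by radicals}
\begin{proof}[Proof of Theorem~\ref{thm:2}]
At a point of $\V$, Lemmas~\ref{lem:rel} and~\ref{lem:m} show that $(T,\Omega)\in\Cu$ and that $m$ is given by \eqref{e:par1}. The other formulas in \eqref{e:par1} follow from \eqref{e:defs}. The equation $\Re F=0$ says that $\Re D=d$, and the last assertion of Lemma~\ref{lem:cubic} gives $(\Im D)^2$. Finally, $kA=\Lambda-\lambda D$, so \eqref{e:XY} becomes \eqref{e:par3}. Clearly $b^2\leqslant K\leqslant a^2$ and $0\leqslant T<5/4$.

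Conversely, let $(T,\Omega)$ be admissible. Define $m,\Lambda,K,D$ by \eqref{e:par1} and \eqref{e:par2}, and put $\Xi=K+\lambda$ and $A=(\Lambda-\lambda D)/k$. Then \eqref{e:defs} holds, and $2\Re D=2-2\Xi+\Lambda$. Let $\tilde c(\mu)$ be the left side of \eqref{e:cubic}. By \eqref{e:id2} and \eqref{e:MR},
\[
\tilde c\,'(\lambda)=m^2+2\Omega+2\lambda=c'(\lambda).
\]
By \eqref{e:id1} and \eqref{e:MR},
\[
(1+\lambda)\tilde c(\lambda)=\Omega^2+\lambda c'(\lambda)-\lambda^2=(1+\lambda)c(\lambda).
\]
By \eqref{e:par2}, the monic cubics $\tilde c$ and $c$ also have the same coefficient of $\mu^2$. Therefore $\tilde c=c$. Define $X=p^2$ and $Y=q^2$ by \eqref{e:XY}, which is the same as \eqref{e:par3}. Evaluating $\tilde c=c$ at $\mu=0,-a^2,-b^2$ and using $b^2\leqslant K\leqslant a^2$, we obtain
\[
|A|^2=\tfrac45T,\qquad |X|=\frac{a^2-K}{a^2-b^2},\qquad |Y|=\frac{K-b^2}{a^2-b^2}.
\]
Thus $(p,q)\in S$, and the functions $A,D,K,T$ take the given values at this point. By \eqref{e:ReF}, $F=0$ there.
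\end{proof}

\subsection{The embedding of $\V/G$}
Let $\Phi=(T,\Omega)\colon S\to\RR^2$. Let $\Creg$ be the curve $\Cu$ with its singular points removed; these are the points where $\Omega=R(T)=R'(T)=0$.

\begin{lemma}\label{lem:C}
Every component of $\Creg$ is homeomorphic to $\RR$, and $\Phi(\V)\subset\Creg$.
\end{lemma}
\begin{proof}
Outside $(b^2,a^2)$ we have $R\geqslant4k^2$. On this interval, $4k^2-R$ is positive with a strictly concave logarithm, so $R$ first decreases and then increases. Hence every component of $\{R>0\}$ is unbounded. Each component of the one-dimensional manifold $\Creg$ contains a graph over one of them, so it is not compact. This proves the first assertion.

Suppose that a point of $\V$ is mapped to a singular point. Then $b^2<T<a^2$, so $T$ and $\lambda$ are positive. The equations $R=R'=0$ read
\[
\lambda^2(\sigma T-T^2-k^2)=4k^2,\qquad \lambda^3(\sigma-2T)=8k^2 .
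\]
Solving for $k^2$ and $\sigma$, we find
\begin{equation}\label{e:node}
k^2=\frac{T^2\lambda^3}{e},\qquad \sigma=2T+\frac{8T^2}{e},\qquad\text{where } e=5-15T+3T^2-T^3.
\end{equation}
In particular $e>0$. As $e$ is decreasing in $T$ and negative at $T=\frac12$, we have $T<\frac12$. Put $t=|A|^2=\frac45T$. Since $\Omega=0$, substituting \eqref{e:node} into $m^2=M(T)$ gives
\begin{equation}\label{e:mnode}
m^2-1=\frac{8T}5+\frac{12T^2(5+T)}{5e}=\frac{t\,(2-T)(5-5T+2T^2)}{e}.
\end{equation}
On $\V$ we have $k\Re A=\Lambda-\lambda\Re D=\Omega-\frac12\lambda\Lambda$ by \eqref{e:ReF}. At our point, \eqref{e:par1} turns this into
\[
k\Re A=\frac{\lambda^2(m-1)}{2(2-T)}.
\]
The inequality $\Re A\leqslant\sqrt t$ and \eqref{e:node} now give
\[
0<m\leqslant1+t(2-T)\sqrt{\frac{5T}{\lambda e}}.
\]
We square this, insert \eqref{e:mnode}, and multiply by $\lambda e/(t(2-T))$. The result is
\[
(5-T^2)(1-2T)=\lambda(5-5T+2T^2)-4T^2(2-T)\leqslant2\sqrt{5T\lambda e}.
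\]
This is impossible for $0<T<\frac12$, because the left side is positive and
\[
(5-T^2)^2(1-2T)^2-20T\lambda e=(5-20T+9T^2)^2+4T^3(10-10T-6T^2+T^3)>0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:emb}
The map $\Phi$ induces a homeomorphism of $\V/G$ onto a compact subset of $\Creg$. At a nonreal point of $\V$, the differential $dF$ has rank two, and $\Phi\colon\V\to\Creg$ is a local diffeomorphism.
\end{proposition}
\begin{proof}
The map $\Phi$ is $G$-invariant, and by \eqref{e:par1}--\eqref{e:par3} its value at a point of $\V$ determines the orbit of that point. Since $\V/G$ is compact, the first assertion follows from Lemma~\ref{lem:C}.

Consider a nonreal point of $\V$. By Lemma~\ref{lem:rel}, we may differentiate the relations \eqref{e:rel} along vectors in $\ker dF$. Hence $d\Phi$ maps $\ker dF$ into the tangent line of $\Creg$. It suffices to show that $d\Phi$ is injective on $\ker dF$, for this kernel then has dimension one.

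Take a vector annihilated by $dF$, $dT$ and $d\Omega$. Since $m>0$, the first relation in \eqref{e:rel} shows that it is annihilated by $dm$. It is then annihilated by $d\Lambda$, $d\Xi$ and $dK$, by \eqref{e:defs} and $1+\lambda\neq0$; by $d\Re D$, by \eqref{e:ReF}; and by $d|D|^2$, by Lemma~\ref{lem:cubic}. As $\Im D\neq0$, it is annihilated by $dD$, and hence by $dA$, by \eqref{e:ReF}. So it is annihilated by $dX$ and $dY$. Since $pq\neq0$, the vector is zero.
\end{proof}

\section{The CR umbilical points of a real ellipsoid}
By Proposition~\ref{prop:emb}, the topology of $\V$ is governed by its real points. We count these first. We then examine the families $b=0$ and $b=a$, from which two of the link types will be obtained by continuation, and we finish with the case $0<b<a$.

\subsection{The real points}
Write a real point as $(X,Y)=(\eps r,\delta(1-r))$ with $0\leqslant r\leqslant1$, and put $\tau=\eps\delta A=\delta br+\eps a(1-r)$. Then $D=\eps a+\delta b-\tau$ and $K=(\eps a+\delta b)\tau-\eps\delta k$. Hence $4F=f_{\eps\delta}(\tau)$, where
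\begin{equation}\label{e:f}
f_{\eps\delta}(\tau)=2\tau^2+(\tau-\eps a-\delta b)(5\tau^2+8\tau+4)+4\eps\delta k(\tau+2).
\end{equation}
The values at $r=0$ and $r=1$ are
\begin{equation}\label{e:ends}
f_{\eps\delta}(\eps a)=2a^2-\delta b(4+a^2),\qquad f_{\eps\delta}(\delta b)=2b^2-\eps a(4+b^2).
\end{equation}
The bifurcations (iii)--(v) are detected by the cubic
\[
\psi(\xi):=f_{-+}(-\xi)=2\xi^2+(a-b-\xi)(5\xi^2-8\xi+4)-4k(2-\xi).
\]

\begin{lemma}\label{lem:psi}
We have $0<b_0\leqslant b_1$ and $b_0<b_2$, and $b_0=b_1$ exactly when $a\leqslant a_*$. For $0<b\leqslant a<1$, the cubic $\psi$ has in $(-b,a)$
\begin{enumerate}[(a)]
\item no zero, if $b<b_0$, or if $b=b_1$ and $a\leqslant a_*$;
\item one simple zero, if $b>b_1$, or if $b=b_1$ and $a>a_*$;
\item two simple zeros, if $b_0<b<b_1$;
\item one double zero, if $b=b_0<b_1$.
\end{enumerate}
If $b=b_1$ and $a>a_*$, then $\psi'(a)>0$.
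\end{lemma}
\begin{proof}
Let $\beta(\xi)$ be the fraction in \eqref{e:walls}. For $0\leqslant\xi\leqslant a$, its numerator and denominator are positive, and $\psi(\xi)$ is $\beta(\xi)-b$ times the denominator. Also $\beta(0)=b_2$ and $\beta(a)=b_1$. The derivative
\[
\psi'(\xi)=-15\xi^2+10(2+a-b)\xi-4(1+2a-2b-ab)
\]
satisfies $\psi'(0)<0$ and $\psi'(1)=1+2(a-b)+4ab>0$. So it has a simple zero $\xi_0\in(0,1)$, is negative on $(-\infty,\xi_0)$, and is positive on $(\xi_0,1]$. The minimum of $\psi$ on $[-b,a]$ is therefore attained only at $\min(\xi_0,a)\in(0,a]$, and it has the sign of $b_0-b$. Furthermore, $\psi(-b)>0$ by \eqref{e:ends}, and $\psi(a)$ has the sign of $b_1-b$.

For $b=b_2$ we have $\psi(0)=0$, so the minimum is negative and $b_0<b_2$. For $b=b_1$ we have $\psi(a)=0$ and
\[
\psi'(a)=-\frac{5a^4+8a^2-48a+16}{4+a^2}.
\]
The numerator decreases on $(0,1)$, so $\xi_0<a$ exactly when $a>a_*$. All the assertions follow.
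\end{proof}

A \emph{real class} is a $G$-orbit of real points of $\V$. We call it \emph{simple} if $pq\neq0$ and it corresponds to a simple zero of $f_{\eps\delta}$. We call $(p,q)=(0,\pm1)$ the \emph{poles}; on $\E$ they are the points $(0,\pm(1+b)^{-1/2})$.

\begin{lemma}\label{lem:real}
Let $0<b<a<1$. The real classes are the following:
\begin{enumerate}[(a)]
\item one simple class $P_{+-}$ of type $(+,-)$;
\item one simple class $P_{++}$ of type $(+,+)$, if $b<b_1$;
\item the poles, if $b=b_1$;
\item one class of type $(-,+)$ for each zero of $\psi$ in $(-b,a)$.
\end{enumerate}
At the points of a simple class, $dF$ has rank two, and the class has a neighborhood in $\V/G$ which is a half-open interval ending at it.
\end{lemma}
\begin{proof}
By \eqref{e:ends}, the only real class with $pq=0$ is the one in (c). Item (d) is the definition of $\psi$. For type $(-,-)$ we have $-a<\tau<-b$, and all three terms in \eqref{e:f} are positive.

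For $\tau\geqslant0$ we have $f_{\eps\delta}''=30\tau+10(2-\eps a-\delta b)>0$. Since $f_{++}(b)<0$, the function $f_{++}$ has at most one zero in $[b,a]$, and $f_{++}'>0$ there. This zero lies in $(b,a)$ exactly when $f_{++}(a)>0$, that is, when $b<b_1$. For $-b\leqslant\tau\leqslant0$ we have $k>\tau^2$, so
\[
f_{+-}(\tau)<2\tau^2+\tau(5\tau^2+8\tau+4)-4\tau^2(\tau+2)=\tau(\tau^2+2\tau+4)\leqslant0 .
\]
As $f_{+-}(a)>0$, convexity shows that $f_{+-}$ has exactly one zero in $[-b,a]$, and that it is simple. This proves that the list is complete.

Near a real point with $pq\ne0$, the functions $|X|,\Im X,\Im Y$ are coordinates on $S$, and the stabilizer changes the signs of the last two. At a point of a simple class, $d\Re F$ is a nonzero multiple of $d|X|$. By \eqref{e:pos} and \eqref{e:ImF}, $d\Im F$ is a nonzero combination of $d\Im X$ and $d\Im Y$. So $\V$ is a smooth curve there, and the stabilizer acts on it as a reflection.
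\end{proof}

\begin{lemma}\label{lem:pole}
Let $a>a_*$. Each pole has an arbitrarily small ball around it in which, for $b$ close to $b_1$, the set $\V$ is empty if $b>b_1$, is the pole if $b=b_1$, and is a closed curve bounding a disc if $b<b_1$. This curve contains real points of both types $(+,+)$ and $(-,+)$.
\end{lemma}
\begin{proof}
By symmetry we consider only $(0,1)$. Near it we use the coordinates $p_1=\Re p$, $p_2=\Im p$ and $\Im Y$. By \eqref{e:pos} and \eqref{e:ImF}, the set $\{\Im F=0\}$ is locally an analytic graph over the $(p_1,p_2)$-plane. The symmetries $\iota_{++}$ and $\iota_{-+}$ show that $\Im Y$ is odd and $\Re F$ is even in each of $p_1$ and $p_2$ on this graph. Thus the points above the two axes are real, and $4\Re F=h(p_1^2,p_2^2)$ on the graph, where $h$ is analytic in its arguments and in $b$, and
\[
h(r,0)=f_{++}\bigl(a-(a-b)r\bigr),\qquad h(0,r)=\psi\bigl(a-(a+b)r\bigr).
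\]
The value $h(0,0)$ has the sign of $b_1-b$. For $b=b_1$ we have $f_{++}'(a)>0$ by the proof of Lemma~\ref{lem:real}, and $\psi'(a)>0$ by Lemma~\ref{lem:psi}. So both partial derivatives of $h$ are negative near the origin, for $b$ near $b_1$. Hence $\Re F$ has a nondegenerate maximum on the graph at $p=0$, with a value of the sign of $b_1-b$, and the lemma follows.
\end{proof}

\subsection{The case $b=0$}\label{s:b0}
The locus is known from \cite{son}, but we also need transversality. Here $F$ depends only on $X$, and $\Im F=a\lambda\Im X$. If $\lambda=0$, then $\Re F=2-2a^2|Y|-2a\Re X>0$. So $\lambda\neq0$ and $X$ is real on $\V$. For $X\leqslant0$, we have $4F=\psi(\xi)>0$, where $\xi=a|Y|\in[0,a]$. For $X\geqslant0$, we have $4F=f_{++}(\tau)$, where $\tau=a|Y|$; this function is convex on $[0,a]$, with $f_{++}(0)<0<f_{++}(a)$. Hence $\V=\{p^2=r_0\}$ for some $r_0\in(0,1)$, and $dF$ has rank two along $\V$.

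For small $b>0$, the set $\V$ is therefore a small perturbation of these two circles. The ellipses $\gamma_{1,2}=\{q=\pm i\sqrt{b/a}\,p\}$ lie in a thin tube around $\{q=0\}$. The links $\{p^2=r\}\cup\{q=\pm i\eta p\}$ with $\eta>0$ and $0<r<1/(1+\eta^2)$ are all isotopic. So the umbilical locus has type $\Lk$ for small $b>0$.

\subsection{The case $b=a$}\label{s:ba}
This locus is also known from \cite{son}. Here $D=A=a(p^2+q^2)$ and $K=a^2$, so $F$ is a function of $A$ alone. We have $\Im F=(\lambda+a^2)\Im A$, and $4F=\psi(A)$ for real $A$. Since $a>b_1$, Lemma~\ref{lem:psi} shows that $F$, as a function on the disc $|A|\leqslant a$, has exactly one zero $\xi_1$. This zero is interior and nondegenerate, and $\xi_1\neq0$ because $\psi(0)=-8a^2$.

The coordinates $\zeta_1=(p+iq)/\sqrt2$ and $\zeta_2=(\bar p+i\bar q)/\sqrt2$ define an orientation-reversing isometry of $S$, and $A=2a\zeta_1\bar\zeta_2$. Thus $A/a$ is the Hopf map in the coordinates $\zeta$, followed by the projection of the two-sphere to its equatorial disc. Over the open disc it is a submersion, and each level set is a pair of Hopf fibers. Hence $Q$ vanishes transversally, and the locus $\{A=0\}\cup\{A=\xi_1\}$ has type $\Hopf^*$. This proves Theorem~\ref{thm:1} for $b=a$.

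\subsection{The generic case $0<b<a<1$}
We identify $W=\V/G$ with $\Phi(\V)\subset\Creg$. By Proposition~\ref{prop:emb}, the complement in $W$ of the finitely many real classes is open in $\Creg$. By Lemma~\ref{lem:C} and compactness, each of its components is an open interval with two distinct endpoints, both of which are real classes. We call the closures of these components \emph{segments}. By Lemma~\ref{lem:real}, a simple class is an endpoint of exactly one segment.

By Lemma~\ref{lem:m}, $G$ acts freely on the nonreal points of $\V$, so every segment $I$ has eight lifts to $\V$. At a simple endpoint of type $(\eps,\delta)$, a lift $\tilde I$ is continued smoothly by $\iota_{\eps\delta}\tilde I$. Suppose that both endpoints are simple and of different types, with involutions $\iota\neq\iota'$. Then $\tilde I\cup\iota\tilde I\cup\iota'\tilde I\cup\iota\iota'\tilde I$ is a smooth closed curve. We conclude:
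\begin{equation}\label{e:two}
\text{a segment joining simple classes of different types lifts to two closed curves.}
\end{equation}
We now go through the cases of Theorem~\ref{thm:1}, using Lemmas~\ref{lem:psi} and~\ref{lem:real}.

\smallskip\noindent
\textit{Case} (i). There are two real classes, both simple. One is $P_{+-}$. The other has type $(+,+)$ if $b<b_0$, and type $(-,+)$ if $b>b_1$. So $W$ is one segment, and \eqref{e:two} applies.

\smallskip\noindent
\textit{Case} (ii). There are four real classes, all simple: $P_{++}$, $P_{+-}$, and two classes $P'$ and $P''$ of type $(-,+)$, where $P'$ corresponds to the larger zero of $\psi$. So $W$ consists of two disjoint segments. Fix $a$. For every $b\in(b_0,b_1)$, zero is a regular value of $F$, so $\V$ varies by an isotopy. The four classes vary continuously, so the way they are paired does not depend on $b$. For $b$ close to $b_1$, Lemma~\ref{lem:pole} shows that $P_{++}$ is paired with a class of type $(-,+)$ close to the poles, which must be $P'$. Thus the segments are $P_{++}P'$ and $P''P_{+-}$, and \eqref{e:two} gives four closed curves.

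\smallskip\noindent
\textit{Case} (iii). The poles are isolated in $\V$ by Lemma~\ref{lem:pole}. The other two real classes are simple, of types $(+,-)$ and $(-,+)$, and \eqref{e:two} applies.

\smallskip\noindent
\textit{Case} (iv). The real classes are $P_{+-}$ and the poles, so $W$ is one segment joining them. Its eight lifts are glued in pairs by $\iota_{+-}$, which exchanges the poles. This gives four arcs from one pole to the other.

\smallskip\noindent
\textit{Case} (v). The real classes are $P_{++}$, $P_{+-}$ and a class $P_*$ of type $(-,+)$. Let $b$ decrease to $b_0$ in Case (ii). Then $P'$ and $P''$ both tend to $P_*$. Along a subsequence, the two segments converge in the Hausdorff metric of $S/G$ to connected subsets of $W$. One of these contains $P_{++}$ and $P_*$, and the other contains $P_*$ and $P_{+-}$. Hence $W$ is the union of two segments $P_{++}P_*$ and $P_*P_{+-}$. Their sixteen lifts are glued in pairs at the simple classes to form eight edges. Four lifts end at each of the four points of $P_*$. The resulting graph is connected, because each of its components is invariant under $\iota_{++}$, $\iota_{-+}$ and $\iota_{+-}$, which generate $G$.

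\smallskip\noindent
\textit{The intersection with $\gamma_1\cup\gamma_2$.} If $A=0$, then $Y=-bX/a$ and $|X|=a/(a+b)$. Hence $T=0$, $K=ab$, $D=(a-b)X/|X|$, and $F=-\overline D-2ab$. This vanishes exactly when $a-b=2ab$ and $X<0$. The first condition is $b=b_2$. The second gives $(X,Y)=(-a,b)/(a+b)$, that is, two points on each $\gamma_j$.

\smallskip\noindent
\textit{The link types.} The function $A$ is the product of two independent complex linear forms, so it vanishes transversally on $S$. If $b\notin\{b_0,b_1,b_2\}$, then all real classes are simple, and $A$ and $F$ have no common zero. By Proposition~\ref{prop:emb} and Lemma~\ref{lem:real}, zero is then a regular value of $A\overline F$, and hence of $Q_{11}$.

The difference $b_2-b_1$ changes sign only at $a_2=(\sqrt{13}-1)/3$, and $a_2>a_*$. So each of the five regions in the table lies between the graphs of two continuous functions over an interval of values of $a$, and is connected. It remains to find the link type at one point of each region.

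For $b<b_0$ the type is $\Lk$, by Section~\ref{s:b0}. For $b>\max(b_1,b_2)$ it is $\Hopf^*$, by Section~\ref{s:ba}. The region $b_1<b<b_2$ contains $(a,a/2)$ for small $a$. As $a\to0$ along this line, $A/a=\frac12p^2+q^2$ and $\overline F/a\to-(p^2+\frac12q^2)$ in $C^1(S)$. The product of these limits vanishes transversally along four Hopf fibers, so the type is $\Hopf$.

Finally, fix $a>a_*$ with $a\neq a_2$, and let $b$ decrease through $b_1$. Outside two small balls around the poles, zero remains a regular value of $A\overline F$, so that part of the locus moves by an isotopy. By Lemma~\ref{lem:pole}, one unknotted circle appears in each ball. Taking $a<a_2$ and $a>a_2$ gives the two remaining entries of the table. This completes the proof of Theorem~\ref{thm:1}. \hfill\qedsymbol

\medskip

We close with two remarks on the sharpness of this description. First, the five link types are distinct. The link $\Lk$ has two components with linking number zero, while $\Hopf$ and $\Hopf^*$ do not. For three components, the product of the pairwise linking numbers does not depend on their orientations, and it has opposite signs for $\Hopf$ and $\Hopf^*$.

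Second, for generic $(a,b)$ no arc of $\V$ can be parametrized by rational functions of $t$, or of $\cos t$ and $\sin t$, as the curves in \cite{fmt,son} are. Indeed, $R$ has four distinct complex roots when $b=a$, since its zeros then solve $(1-T)(T-a^2)=\pm2ia^2$. The same therefore holds for generic $(a,b)$, and then $\Cu$ has genus one. The map $\Phi$ is rational in $x,y,u,v$ and finite-to-one on $\V$. Such a parametrization would thus give a nonconstant rational map from the projective line to a curve of genus one, which is impossible.

\end{document}
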